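\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bfy}{\mathbf{y}}\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfE}{\mathbf{E}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\fO}{\mathfrak{O}}\newcommand{\bbT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ml}{-mod}

\title{Jordan blocks and extension algebras of simple modules for $GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miemietz and Turner determined the Yoneda extension algebra of $GL_2$ in
characteristic $p$ by means of a Koszul duality for $2$-functors. We give a
short proof of their theorem, for all primes and all blocks. We restrict to a
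Borel subgroup, where simple modules become outer tensor products of Jordan
blocks, and apply the K\"unneth formula.
\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{8pt}

\section{Introduction.}\label{intro}

Fix an algebraically closed field $F$ of characteristic $p>0$, and write
$G\ml$ for the category of rational representations of $G=GL_2(F)$. This
article concerns the algebra
$$\bfY=\bigoplus_{L,L'}\Ext^\bullet_G(L,L'),$$
where $L$ and $L'$ run through the simple objects of $G\ml$, and its summand
$\bfy$ belonging to the principal block. Parker found recursions for the
dimensions of these extension groups \cite{AP}. Miemietz and Turner then
identified $\bfy$, including its product, with a combinatorially defined
algebra $\lambda$ \cite[Theorem 1]{MT}. Their proof starts from a description
of the blocks by iterated $2$-functors \cite{MT2}, builds a Koszul duality for
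these $2$-functors, and ends by computing the homology of the tensor algebra
of a two-sided tilting complex.

We prove the same theorem without any of these steps. From the representation
theory of $G$ we need two classical facts: Steinberg's description of the
simple modules, and the invariance of $\Ext$ under restriction to a Borel
subgroup. The main observation is that the tensor algebra from which $\lambda$
is built is the extension algebra of the Jordan blocks over $F[u]/(u^p)$, and
that the iteration defining $\lambda$ picks out the elements of weight zero in
a tensor power of this algebra.

The method has a history. Restricting to a Borel subgroup and counting weights
in the cohomology of its unipotent radical goes back to Cline, Parshall, Scott
and van der Kallen \cite{CPSK}. Closest to our argument is the work of Carlson
\cite{Ca} on the finite groups $SL_2(p^n)$, where extensions of simple modules
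are obtained as torus invariants, using a tensor decomposition of the group
algebra of a Sylow subgroup. We use the rational analogue of that
decomposition. Lux, Ngo and Zhang \cite{LNZ} apply such weight counts to
dimensions of cohomology groups of $SL_2$. The homological algebra of
$F[u]/(u^p)$ is well known; see \cite{Ha} for Yoneda algebras of
representation-finite algebras in general. Our contribution is to show that
these ideas lead directly to $\lambda$, with its product and its signs.

The rest of this section contains the definition of $\lambda$ and the
statements of the results, which Section \ref{example} illustrates. Section
\ref{GL2} records the two facts we quote. In Section \ref{reduction} we pass
to graded modules over a commutative algebra, whose extensions we compute in
Section \ref{explicit}. Section \ref{computation} extracts the part of weight
zero.

We take the following definitions from \cite{MT}. The preprojective algebra
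$\Pi$ of bi-infinite type $A$ has a basis of triples $b=(s,\alpha,\beta)$ with
$s\in\ZZ$ and $\alpha,\beta\in\NN=\{0,1,\dots\}$, and product
$$(s,\alpha,\beta)(s',\alpha',\beta')=
\begin{cases}(s,\alpha+\alpha',\beta+\beta')&\text{if }s'=s+\alpha-\beta,\\
0&\text{otherwise.}\end{cases}$$
Put $|b|=\alpha+\beta$ and $e_s=(s,0,0)$. We write $\sigma$ both for the
involution $s\mapsto p-s$ of $\ZZ$ and for the automorphism
$(s,\alpha,\beta)\mapsto(p-s,\beta,\alpha)$ of $\Pi$. The subquotients
$\Omega$ and $\Theta=\Omega/\Omega e_p\Omega$ of $\Pi$ have bases
\begin{align*}
\cB_\Omega&=\{(s,\alpha,\beta)\mid 1\le s\le p,\ \alpha\le\beta+p-s,\
\beta\le s-1\},\\
\cB_\Theta&=\{(s,\alpha,\beta)\in\cB_\Omega\mid\alpha\le p-s-1\}.
\end{align*}
In particular
\begin{equation}\label{bounds}
|b|\le 2p-2\ \text{ for }b\in\cB_\Omega,\qquad
|b|\le p-2\ \text{ for }b\in\cB_\Theta.
\end{equation}
Twisting the right action on $\Theta$ by $\sigma$ gives an
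$\Omega$-$\Omega$-bimodule $\Theta^\sigma$. Its tensor algebra
$$E=\bbT_\Omega(\Theta^\sigma)$$
has a basis $\cB_E$ consisting of the pairs $(b,0)$ with $b\in\cB_\Omega$ and
the pairs $(b,n)$ with $b\in\cB_\Theta$ and $n>0$. The product is
\begin{equation}\label{Eproduct}
(b,n)(b',n')=(b\,\sigma^n(b'),n+n'),
\end{equation}
where the right hand side is read as zero unless it lies in $\cB_E$.

Let $\Lambda=E\otimes F[\zeta]$, trigraded so that
$(b,n,h)=(b,n)\otimes\zeta^h$ has $ijk$-degree
$$(n+h,\ |b|+ph,\ |b|+(p-1)h).$$
A trigraded algebra $\Gamma$ acts on bigraded algebras $\Delta$ by
$$\fO_\Gamma(\Delta)^{ik}=\bigoplus_{j,\ k_1+k_2=k}
\Gamma^{ijk_1}\otimes\Delta^{jk_2},$$
a subalgebra of the super tensor product formed with respect to $k$. Place $F$
in degree $(0,0,0)$ and a variable $z$ in $jk$-degree $(1,0)$, and set
$\lambda_q=\fO_F\fO_\Lambda^q(F[z])$. Tensoring on the left with
$\hat 1=(e_1,0,0)$ embeds $\lambda_q$ in $\lambda_{q+1}$, and $\lambda$ is the
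union of the $\lambda_q$. It is $ik$-bigraded, and concentrated in $i$-degree
zero because of the operator $\fO_F$. Accordingly, $\Ext^k$ is given the
bidegree $(0,k)$.

\begin{thm}[Miemietz--Turner]\label{Yoneda}
There is an isomorphism of bigraded algebras $\bfy\cong\lambda$. The same
holds for the Yoneda extension algebra of every block of $G\ml$.
\end{thm}

Let us unwind the definition of $\lambda$, numbering tensor factors from the
right. It has a basis $\cB_\lambda$ of tensors
$$[\dots,\xi_2,\xi_1,l]=\cdots\otimes\xi_2\otimes\xi_1\otimes z^l,$$
where the $\xi_a=(b_a,n_a,h_a)$ are basis elements of $\Lambda$, equal to
$\hat 1$ for large $a$, such that
\begin{equation}\label{height}
l=|b_1|+ph_1,\qquad n_a+h_a=|b_{a+1}|+ph_{a+1}\quad(a\ge1).
\end{equation}
Two such tensors are multiplied factor by factor, with the sign
\begin{equation}\label{lambdasign}
(-1)^{\sum_{a<m}|b_a||b'_m|},
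\end{equation}
where primes refer to the second tensor. Indeed, for odd $p$ the $k$-degree of
$\xi_a$ has the parity of $|b_a|$, and for $p=2$ there are no signs. By
\eqref{height}, the $k$-degree of a basis element is
\begin{equation}\label{kdegree}
\sum_{a\ge1}(|b_a|+ph_a)-\sum_{a\ge1}h_a=l+\sum_{a\ge1}n_a.
\end{equation}

We deduce Theorem \ref{Yoneda} from a description of $\bfY$ in which neither
$\zeta$ nor $z$ appears. For $(b,n)\in\cB_E$ with $b=(s,\alpha,\beta)$, call
$s$ the \emph{left vertex} and $t=\sigma^n(s+\alpha-\beta)$ the \emph{right
vertex}. Both lie between $1$ and $p$, and
\begin{equation}\label{parity}
|b|-pn\equiv s-t\pmod 2.
\end{equation}
A \emph{monomial} is a tensor $x=\cdots\otimes x_1\otimes x_0$ whose factors
$x_a=(b_a,n_a)$ lie in $\cB_E$ and equal $(e_1,0)$ for large $a$. Writing
$s_a,t_a$ for the left and right vertices of $x_a$, we assign to $x$
$$\begin{array}{ll}
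\text{the \emph{degree} }\sum_a n_a,&
\text{the \emph{weight} }\sum_a p^a(|b_a|-pn_a),\\[4pt]
\text{the \emph{left vertex} }\sum_a(s_a-1)p^a,\qquad&
\text{the \emph{right vertex} }\sum_a(t_a-1)p^a.
\end{array}$$
Let $\bfE$ be the algebra with the monomials as a basis, multiplied factor by
factor with the sign
\begin{equation}\label{Esign}
(-1)^{\sum_{a<m}n_an'_m}.
\end{equation}
The simple modules on which each scalar matrix $\tau$ acts as $\tau^r$ are
denoted $L(\nu)$, for $\nu\in\NN$ with $\nu\equiv r\pmod 2$; see Section
\ref{GL2}.

\begin{thm}\label{weightzero}
Fix $r\in\ZZ$. The spaces $\Ext^d_G(L(\mu),L(\nu))$ have bases indexed by the
monomials of weight zero, degree $d$, left vertex $\nu$ and right vertex
$\mu$, in such a way that the Yoneda product is the product of $\bfE$.
\end{thm}

\section{Example.}\label{example}

Take $p=3$. The first nine simple modules of the principal block are the
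$L(\mu)$ with $\mu=0,4,6,10,12,16,18,22,24$. We use Theorem \ref{weightzero}
to list their extensions with the trivial module $L(0)$.

A monomial with left vertex $0$ has $b_a=(1,\alpha_a,0)$, where
$\alpha_a\le2$, and $\alpha_a\le1$ if $n_a>0$. Suppose it has weight zero and
right vertex $\mu<27$. Then $\alpha_a=0$ for $a\ge3$ and $n_a=0$ for $a\ge2$
(see the end of Section \ref{computation}), and the weight condition becomes
$$\alpha_0=0,\qquad n_0=\alpha_1+3(\alpha_2-n_1).$$
There are fifteen solutions:
$$\begin{array}{c|c|c|c}
(\alpha_2,n_1)&\alpha_1&\mu&\text{degree }n_0+n_1\\ \hline
(0,0)&0,1,2&0,4,6&0,1,2\\
(1,1)&0,1&12,10&1,2\\
(2,2)&0,1&18,22&2,3\\
(1,0)&0,1,2&10,12,16&3,4,5\\
(2,1)&0,1&22,18&4,5\\
(2,0)&0,1,2&18,22,24&6,7,8
\end{array}$$
This agrees with the graded projective module displayed in
\cite[Section 2]{MT}.

\section{Recollections on $GL_2$.}\label{GL2}

Let $B=TU$ be the group of upper triangular matrices in $G$, where $T$ is the
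diagonal torus and $U$ consists of the matrices
$g(c)=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$. Modules for
these groups are always rational. A module for $G$ or $B$ has \emph{central
character} $r\in\ZZ$ if each scalar matrix $\tau$ acts as $\tau^r$. Both module
categories decompose according to central character, so we fix $r$ from now on.

Every $\nu\in\NN$ has a unique expansion $\nu=\sum_{a\ge0}(s_a-1)p^a$ with
$1\le s_a\le p$. We call the $s_a$ the \emph{shifted digits} of $\nu$. Let $V$
be the natural $G$-module, and let $(-)^{(a)}$ denote the $a$th Frobenius
twist.

\begin{thm}\label{classical}
\begin{enumerate}[(i)]
\item {\rm(Steinberg; see \cite[II.2.16, II.3.17]{Ja}.)} The modules
$$L(\nu)={\det}^{(r-\nu)/2}\otimes\bigotimes_{a\ge0}(S^{s_a-1}V)^{(a)},
\qquad \nu\in\NN,\quad\nu\equiv r\pmod 2,$$
form a complete set of non-isomorphic simple $G$-modules of central
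character $r$.
\item {\rm(\cite[Theorem 2.1]{CPSK}; see \cite[II.4.7]{Ja}.)} For finite
dimensional $G$-modules $N,N'$, the restriction map
$\Ext^\bullet_G(N,N')\to\Ext^\bullet_B(N,N')$ is an isomorphism.
\end{enumerate}
\end{thm}

For our group, part (ii) is a formal consequence of the fact that the
structure sheaf of $G/B=\mathbb{P}^1$ has $H^0=F$ and no higher cohomology.

\section{Reduction.}\label{reduction}

\subsection{Grading conventions.}
From here on a graded module is $\ZZ$-graded by \emph{weight}, and the word
\emph{degree} is kept for cohomological degree. If $W$ is graded, $W^{[a]}$
denotes $W$ with all weights multiplied by $p^a$. For graded modules, $\Hom$
means the span of the homogeneous maps, and $\Ext$ is computed with this $\Hom$
from graded free resolutions. Thus $\Ext$ is graded by weight, and its weight
zero part $\Ext(-,-)_0$ is $\Ext$ in the category of graded modules and weight
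preserving maps.

Yoneda products are given by composition of chain maps, from right to left.
The other usual conventions give isomorphic algebras: a sign $(-1)^{nn'}$ is
removed by rescaling degree $n$ by $(-1)^{n(n-1)/2}$, and the order is reversed
by the contravariant duality of $G$, which fixes the simple modules.

\subsection{The algebra $D$.}
Let $D$ be the divided power algebra, with basis $X_n$ for $n\in\NN$ and
product $X_nX_{n'}=\binom{n+n'}{n}X_{n+n'}$. We give $X_n$ weight $2n$. A
$B$-module is a graded $D$-module: a vector $y$ has weight $w$ if
$\diag(\tau,\tau^{-1})y=\tau^wy$ for all $\tau$, and the action is defined by
$$g(c)y=\sum_n c^nX_ny.$$

\begin{lem}\label{toD}
For finite dimensional $G$-modules $N,N'$ of central character $r$, there are
isomorphisms $\Ext^\bullet_G(N,N')\cong\Ext^\bullet_D(N,N')_0$ compatible with
Yoneda products.
\end{lem}

\proof
Maps on $\Ext$ induced by exact functors respect Yoneda products. By Theorem
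\ref{classical}(ii), it is therefore enough to show that the exact functor from
$B$-modules of central character $r$ to graded $D$-modules induces an
isomorphism on $\Ext^\bullet(N,N')$. This functor is fully faithful, since $B$
is generated by the scalars, the $\diag(\tau,\tau^{-1})$ and the $g(c)$. So it
suffices to find a resolution of $N'$ that is injective in both categories.

Let $W$ be a $B$-module of central character $r$ whose weights are bounded
above. It embeds in the injective $B$-module $\ind_T^BW$. This is the space
$W[c]$ of polynomial maps $U\to W$, with $U$ acting by translation and $c$ of
weight $-2$. It again has central character $r$ and weights bounded above. A
homogeneous linear map $D\to W$ kills $X_n$ for large $n$, so
$$W[c]\to\Hom_F(D,W),\qquad \sum_nc^ny_n\mapsto(X_n\mapsto y_n),$$
is bijective. It preserves weights, and is $D$-linear by the binomial theorem.
The graded $D$-module $\Hom_F(D,W)$ represents the exact functor
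$\Hom_F(-,W)_0$, and hence is injective. Applying this construction to $N'$
and then to the successive cokernels gives the required resolution.
\endproof

\subsection{Simple modules as $D$-modules.}
Let $R=F[u]/(u^p)$, with $u$ of weight $2$. For $1\le s\le p$, let
$M_s=R/u^sR$ be the Jordan block of size $s$, graded so that its generator $1$
has weight $1-s$.

Put $u_a=X_{p^a}$. By Lucas' congruence, $u_a^p=0$ and
$X_n=\prod_au_a^{d_a}/d_a!$, where the $d_a$ are the base $p$ digits of $n$.
Hence
$$D=F[u_0,u_1,\dots]/(u_0^p,u_1^p,\dots)=\cdots\otimes R^{[1]}\otimes R^{[0]}.$$
For $\nu\in\NN$ with shifted digits $s_a$, we form the outer tensor product
$$M(\nu)=\cdots\otimes M_{s_1}^{[1]}\otimes M_{s_0}^{[0]},$$
on which $u_a$ acts through the $a$th factor alone. Almost all factors are
$M_1=F$.

\begin{lem}\label{Jordan}
We have $L(\nu)\cong M(\nu)$ as graded $D$-modules.
\end{lem}

\proof
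Let $y_1,y_2$ be the standard basis of $V$. For $s\le p$, the matrix $g(c)$
acts on $S^{s-1}V$ as $\sum_{d<p}c^dJ^d/d!$, where
$J=y_1\,\partial/\partial y_2$. The operator $J$ is a single Jordan block,
with cyclic vector $y_2^{s-1}$ of weight $1-s$. The $a$th Frobenius twist
multiplies weights by $p^a$ and replaces $c$ by $c^{p^a}$. By Theorem
\ref{classical}(i), $g(c)$ therefore acts on $L(\nu)$ as
$$\prod_a\sum_{d<p}c^{dp^a}J_a^d/d!,$$
where $J_a$ is $J$ acting on the $a$th factor. Base $p$ expansions are unique,
so the coefficient of $c^{p^a}$ is $J_a$. Thus $u_a$ acts as $J_a$.
\endproof

\section{An explicit extension algebra.}\label{explicit}

\subsection{Extensions of Jordan blocks.}
We begin with a single tensor factor.

\begin{lem}\label{onefactor}
There is an isomorphism of algebras
$$E\cong\bigoplus_{1\le s,t\le p}\Ext^\bullet_R(M_t,M_s).$$
It takes $(b,n)\in\cB_E$, with left vertex $s$ and right vertex $t$, to an
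element of $\Ext^n_R(M_t,M_s)$ of weight $|b|-pn$.
\end{lem}

\proof
The assignment $1\mapsto u^\beta$ defines a homomorphism $M_t\to M_s$ exactly
when $\alpha:=t-s+\beta\ge0$, and this homomorphism is nonzero exactly when
$\beta\le s-1$. Call it $f_b$, where $b=(s,\alpha,\beta)$. The condition
$t\le p$ reads $\alpha\le\beta+p-s$. So the $f_b$ with $b\in\cB_\Omega$ form a
basis in degree zero, and they compose according to the product of $\Omega$.
The weight of $f_b$ is $(1-s+2\beta)-(1-t)=|b|$.

For $t<p$, let $\eta_t\in\Ext^1_R(M_t,M_{p-t})$ be the class of
$$0\to M_{p-t}\xrightarrow{u^t}M_p\xrightarrow{1}M_t\to0.$$
The two maps have weights $t$ and $p-t$, so $\eta_t$ has weight $-p$. Put
$\eta=\sum_{t<p}\eta_t$. As $M_p$ is free, dimension shifting shows that for
$n\ge1$ and $t<p$ the map
$$\Hom_R(M_t,M_s)\to\Ext^n_R(M_{\sigma^n(t)},M_s),\qquad f\mapsto f\eta^n,$$
is onto, and that its kernel consists of the maps that extend along
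$u^{p-t}\colon M_t\to M_p$. This kernel is spanned by the $f_b$ with
$\beta\ge p-t$, that is with $\alpha\ge p-s$, that is with
$b\notin\cB_\Theta$. Also $\Ext^n_R(M_p,-)=0$, and $t=p$ implies
$b\notin\cB_\Theta$. Hence the $f_b\eta^n$ with $b\in\cB_\Theta$ form a basis
in degree $n$, and $(b,n)\mapsto f_b\eta^n$ is a linear isomorphism with the
stated vertices and weights.

If $b\notin\cB_\Theta$, then $f_b$ factors through $M_p$, so
$\eta f_b=0=f_b\eta$. If $b\in\cB_\Theta$, then the diagram
$$\xymatrix{
0\ar[r]&M_{p-t}\ar[r]^{u^t}\ar[d]_{u^\alpha}&M_p\ar[r]\ar[d]^{u^\beta}
&M_t\ar[r]\ar[d]^{u^\beta}&0\\
0\ar[r]&M_{p-s}\ar[r]^{u^s}&M_p\ar[r]&M_s\ar[r]&0}$$
commutes because $t+\beta=s+\alpha$, and so $\eta f_b=f_{\sigma(b)}\eta$.
These relations give the product \eqref{Eproduct}.
\endproof

\subsection{The K\"unneth formula.}
The weight grading allows us to handle infinitely many factors at once.

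\begin{lem}\label{Kunneth}
There is an isomorphism of algebras
$$\bfE\cong\bigoplus_{\mu,\nu\in\NN}\Ext^\bullet_D(M(\mu),M(\nu))$$
which preserves degrees and weights, and takes monomials with left vertex
$\nu$ and right vertex $\mu$ into $\Ext^\bullet_D(M(\mu),M(\nu))$.
\end{lem}

\proof
Let $P_t$ be the minimal graded free resolution of $M_t$. Thus $P_p=M_p$,
while for $t<p$ every term has rank one and the differentials are alternately
$u^t$ and $u^{p-t}$. The generator of the $n$th term has weight at least
$1-t+2n$.

Let $\nu$ and $\mu$ have shifted digits $s_a$ and $t_a$, and consider $q$ so
large that $s_a=t_a=1$ for $a>q$. Let $P(\mu)$ be the union of the complexes
$P_{t_q}^{[q]}\otimes\cdots\otimes P_{t_0}^{[0]}$ along the maps
$y\mapsto1\otimes y$, where $1$ generates the zeroth term of $P_1$. By the
K\"unneth formula and exactness of direct limits, $P(\mu)$ is a resolution of
$M(\mu)$. It is free over $D$, with one generator for each finitely supported
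sequence $(n_a)$ in $\NN$ such that $n_a=0$ whenever $t_a=p$. This generator
has weight at least $-\mu+2\sum_an_ap^a$.

A homogeneous map from $P(\mu)$ to the finite dimensional module $M(\nu)$
therefore kills all but finitely many generators. Consequently
$\Hom_D(P(\mu),M(\nu))$ is the union of the complexes
$$\Hom_R(P_{t_q},M_{s_q})^{[q]}\otimes\cdots\otimes
\Hom_R(P_{t_0},M_{s_0})^{[0]},$$
where we pass from $q$ to $q+1$ by tensoring with the augmentation
$P_1\to M_1$, which represents $(e_1,0)$. By the K\"unneth formula and Lemma
\ref{onefactor}, the cohomology has as a basis the monomials with left vertex
$\nu$ and right vertex $\mu$, with the stated degrees and weights.

To multiply monomials, represent each factor $x_a$ by a chain map
$P_{t_a}\to P_{s_a}$ of degree $n_a$, taking the identity for large $a$. The
tensor product of these maps is a chain map $P(\mu)\to P(\nu)$ representing
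$x$. Tensor products of chain maps compose factor by factor with the Koszul
sign, which is \eqref{Esign}.
\endproof

\subsection{Proof of Theorem \ref{weightzero}.}
By Lemmas \ref{toD} and \ref{Jordan}, we have isomorphisms
$\Ext^\bullet_G(L(\mu),L(\nu))\cong\Ext^\bullet_D(M(\mu),M(\nu))_0$ compatible
with products. Now take the part of weight zero in Lemma \ref{Kunneth}.\qed

\section{Computing $\bfy$.}\label{computation}

It remains to compare the monomials of weight zero with $\cB_\lambda$. We
adjust the signs, recover the exponents of $\zeta$, and sort the monomials
into blocks.

\subsection{Signs.}
Let $\bfE'$ be defined like $\bfE$, but with the sign \eqref{lambdasign},
summed over $0\le a<m$, in place of \eqref{Esign}.

\begin{lem}\label{signs}
There is an algebra isomorphism $\bfE\to\bfE'$ which sends each monomial $x$
to $\pm x$.
\end{lem}

\proof
We may assume that $p$ is odd, so that $s_a+t_a\equiv|b_a|+n_a\pmod2$ by
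\eqref{parity}. For a monomial $x$, consider the finite sum
$$\epsilon(x)=\sum_{a<m}\bigl(|b_a|(t_m-1)+s_an_m\bigr).$$
Suppose that $xx'=\pm x''$ for monomials $x,x',x''$. Then $t_a=s'_a$,
$s''_a=s_a$, $t''_a=t'_a$, $|b''_a|=|b_a|+|b'_a|$ and $n''_a=n_a+n'_a$. Modulo
$2$ we obtain
\begin{align*}
\epsilon(x)+\epsilon(x')+\epsilon(x'')
&\equiv\sum_{a<m}\bigl(|b_a|(s'_m+t'_m)+(s_a+t_a)n'_m\bigr)\\
&\equiv\sum_{a<m}\bigl(|b_a||b'_m|+n_an'_m\bigr).
\end{align*}
Hence $x\mapsto(-1)^{\epsilon(x)}x$ is multiplicative.
\endproof

\subsection{The exponents of $\zeta$.}
Given a monomial $x$, define integers $h_a$ for $a\ge0$ by descending
recursion:
\begin{equation}\label{carry}
h_a=0\ \text{ for large }a,\qquad n_a+h_a=|b_{a+1}|+ph_{a+1}.
\end{equation}
Put $w_a=|b_a|+ph_a$. Then $w_a=|b_a|-pn_a+pw_{a+1}$, so
\begin{equation}\label{tail}
w_a=\sum_{m\ge a}p^{m-a}(|b_m|-pn_m).
\end{equation}
In particular, $w_0$ is the weight of $x$.

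\begin{lem}\label{positive}
If $x$ has weight zero, then $h_a\ge0$ for all $a$.
\end{lem}

\proof
Otherwise, let $a$ be maximal with $h_a<0$. Then $w_{a+1}\ge0$, so
$n_a=w_{a+1}-h_a>0$. Thus $b_a\in\cB_\Theta$, and \eqref{bounds} gives
$w_a\le(p-2)-p=-2$. Again by \eqref{bounds}, $w_{m+1}\le-2$ implies
$w_m\le(2p-2)-2p=-2$. Hence $w_0\le-2$, a contradiction.
\endproof

\subsection{Blocks.}
For $v\ge0$ and $1\le s\le p-1$, define
$$C_{v,s}=\{\nu_\kappa\mid\kappa\in\NN\},\qquad
\nu_\kappa=p^v(\sigma^\kappa(s)+p\kappa)-1.$$
The shifted digits of $\nu_\kappa$ are $s_0=\dots=s_{v-1}=p$, then
$s_v=\sigma^\kappa(s)<p$, and then the shifted digits of $\kappa$. One can read
off $v$, $\kappa$ and $s$ in turn from the shifted digits of any natural
number, so the sets $C_{v,s}$ partition $\NN$. All elements of $C_{v,s}$ have
the same parity, since $\sigma^\kappa(s)+p\kappa\equiv s\pmod2$.

Fix $C=C_{v,s}$. Let $\bfE_C\subset\bfE$ and $\bfE'_C\subset\bfE'$ be the spans
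of the monomials of weight zero whose left vertex lies in $C$.

\begin{lem}\label{blocks}
\begin{enumerate}[(i)]
\item The right vertex of any monomial in $\bfE'_C$ lies in $C$.
\item There is an algebra isomorphism $\bfE'_C\cong\lambda$ which takes degree
to $k$-degree.
\item For each $\kappa>0$, some monomial of weight zero has left vertex
$\nu_\kappa$ and right vertex $\nu_{\kappa'}$ with $\kappa'<\kappa$.
\end{enumerate}
\end{lem}

\proof
Let $x$ have weight zero and left vertex $\nu_\kappa$. By Lemma
\ref{positive}, $w_a=0$ implies $|b_a|=h_a=0$. If in addition $s_a=p$, then
$b_a=e_p\notin\cB_\Theta$, so $n_a=0$ and $w_{a+1}=n_a+h_a=0$. Starting from
$w_0=0$, we conclude that
\begin{equation}\label{shape}
x=\cdots\otimes x_{v+2}\otimes x_{v+1}\otimes(e_{\sigma^\kappa(s)},l)
\otimes(e_p,0)^{\otimes v},\qquad l=w_{v+1}.
\end{equation}

(i) Let $\kappa'$ have shifted digits $t_{v+1},t_{v+2},\dots$. By
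\eqref{tail} and \eqref{parity}, $l\equiv\kappa-\kappa'\pmod2$. Therefore
$t_v=\sigma^{l+\kappa}(s)=\sigma^{\kappa'}(s)$, and the right vertex of $x$ is
$\nu_{\kappa'}$.

(ii) Put
$$\Phi(x)=[\dots,(b_{v+2},n_{v+2},h_{v+2}),(b_{v+1},n_{v+1},h_{v+1}),l].$$
This belongs to $\cB_\lambda$: the $h_a$ are nonnegative, and \eqref{carry}
and \eqref{shape} give \eqref{height}. Conversely, an element of $\cB_\lambda$
prescribes $l$ and the $x_a$ for $a>v$, hence $\kappa$, and hence a unique
monomial of the form \eqref{shape}. For this monomial, \eqref{carry} returns
the given $h_a$ for $a>v$ and gives $h_a=0$ for $a\le v$, so its weight is
zero. Thus $\Phi$ is a bijection of bases. By \eqref{kdegree}, it takes degree
to $k$-degree.

Let $x,x'$ be monomials in $\bfE'_C$. If $x_ax'_a=0$ for some $a>v$, then
$xx'$ and $\Phi(x)\Phi(x')$ both vanish. Otherwise the right vertex of $x$ and
the left vertex of $x'$ have the same shifted digits in all places $a>v$. They
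both lie in $C$, so they are equal. The factors in the places $a\le v$ then
multiply to $(e_{\sigma^\kappa(s)},l+l')\otimes(e_p,0)^{\otimes v}$. The
exponents $h_a$ add, because \eqref{carry} is linear. The signs in $\bfE'$ and
$\lambda$ agree, because $|b_a|=|b'_a|=0$ for $a\le v$. Hence
$\Phi(xx')=\Phi(x)\Phi(x')$.

(iii) Since $\kappa>0$, some shifted digit $s_m$ of $\nu_\kappa$ with $m>v$
exceeds $1$. In \eqref{shape}, take $x_m=((s_m,0,1),0)$, take
$x_a=(e_{s_a},0)$ for all other $a>v$, and take $l=p^{m-v-1}$. This monomial
has weight $p^m-p^{v+1}l=0$, and $\kappa'=\kappa-p^{m-v-1}$.
\endproof

\subsection{Proof of Theorem \ref{Yoneda}.}
Consider the sets $C=C_{v,s}$ whose elements have the parity of $r$. By
Theorem \ref{weightzero} and Lemma \ref{blocks}(i), there are no extensions
between simple modules indexed by different sets $C$. By Lemma
\ref{blocks}(iii), every $L(\nu_\kappa)$ is joined to $L(\nu_0)$ by a chain of
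nonzero extension groups. So these sets index exactly the blocks of central
character $r$. For each of them we have isomorphisms of graded algebras
$$\begin{array}{rll}
\displaystyle\bigoplus_{\mu,\nu\in C}\Ext^\bullet_G(L(\mu),L(\nu))
&\cong\bfE_C\qquad&\text{Theorem \ref{weightzero}}\\
&\cong\bfE'_C&\text{Lemma \ref{signs}}\\[4pt]
&\cong\lambda&\text{Lemma \ref{blocks}(ii).}
\end{array}$$
Both ends are concentrated in $i$-degree zero, so the composite respects the
bigradings. Taking $r=0$ and $C=C_{0,1}$ gives $\bfy\cong\lambda$.\qed

{\bf The subalgebras $\lambda_q$.} Our isomorphism identifies $\lambda_q$ with
the extension algebra of the first $p^q$ simple modules of the block. Indeed,
$[\dots,\xi_2,\xi_1,l]$ is an extension between two modules $L(\nu_\kappa)$
with $\kappa<p^q$ exactly when both vertices of $(b_a,n_a)$ equal $1$ for all
$a>q$. Suppose this holds. If $a>q$ and $\xi_{a+1}=\hat1$, then \eqref{height}
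gives $n_a=h_a=0$, whence $b_a=e_1$. By descending induction $\xi_a=\hat1$ for
all $a>q$, which says that the element lies in $\lambda_q$, and forces $n_q=0$.
The converse is immediate.

\end{document}
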